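\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{A short proof of metastability for diffusion with nested semi-permeable membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Wiener process on a torus that contains finitely many, possibly nested, domains whose boundaries are easy to cross inward and hard to cross outward. Freidlin and Koralov described the limiting distribution of this process at long time scales. We give a short proof of their theorem for an arbitrary arrangement of the domains, and obtain convergence that is uniform in the initial point. The proof rests on an elliptic estimate that is uniform in the permeabilities and on one identity for the flux through a membrane.
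\end{abstract}

{2020 Mathematics Subject Classification Numbers: 60J60, 35B40, 35J25, 47D07.}

{Keywords: Metastability, Transmission Problem, Resolvent.}

\section{Introduction} \label{intro}

Let a particle move on the torus $\T$ as a Wiener process, except on the boundaries of finitely many domains $D_1,\dots,D_n$. Each boundary $\partial D_k$ acts as a membrane: a particle located on it moves outward rather than inward with odds $\eps_k$ to one, where $\eps_k=\eps_k(\eps)\to0$ as $\eps\downarrow0$. We write $X^{x,\eps}_t$ for the position of the particle that starts at $x$. The problem is to find the limiting distribution of $X^{x,\eps}_{t(\eps)}$ when $t(\eps)\to\infty$.

For example, take three balls such that $D_1\subset D_2$ and $D_3$ lies outside $D_2$. Let all $\eps_k$ be equal to $\eps$, and start the particle outside the balls. If $1\ll t(\eps)\ll\eps^{-1}$, the particle is captured by whichever of $D_2$, $D_3$ it reaches first. The limit is then a mixture of the uniform distributions on $D_1$ and $D_3$. If $\eps^{-1}\ll t(\eps)\ll\eps^{-2}$, the single membrane around $D_3$ no longer holds the particle, while the two membranes around $D_1$ still do. The limit is then uniform on $D_1$.

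The general answer is Theorem~4.1 of Freidlin and Koralov \cite{FK}. The limit is a mixture of uniform distributions on some of the innermost domains, and the weights are hitting probabilities for processes of the type introduced in \cite{FKW}. The argument in \cite{FK} uses tightness, martingale problems, estimates on excursions in thin layers around the membranes, the law of the exit point from a domain, and the convergence of time-changed processes. Its last step is written out for one configuration of seven domains. We are not aware of another proof. Two definitions in \cite{FK} have to be corrected to agree with the example treated there; this is explained after Theorem~\ref{main}.

The proof given here covers all configurations and needs none of the path-level results just listed (nor does it recover them). We first observe the process at an exponential time, that is, we study the resolvent. An elliptic estimate makes the resolvents compact in $C^1$ on each side of each membrane, so the boundary conditions pass to the limit. Green's formula relates the flux through $\partial D_k$ to a weighted integral over $D_k$. If $D_k$ cannot hold the particle at the given time scale, this identity shows that the limiting flux is zero. If it can, the same identity shows that the weighted integral is conserved. These facts determine the limit of the resolvent. The Poincar\'e inequality and the positivity of the semigroup then let us replace the exponential time by a deterministic one.

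Several of these ideas have precedents. The use of resolvent equations in metastability was developed by Landim, Marcondes and Seo \cite{LMS}, following the PDE approach of Evans and Tabrizian \cite{ET}, and was applied to parabolic equations in \cite{LLS}. Local mixing is used to pass to fixed times, for Markov chains, in \cite{LLM}. For two subdomains, Caloz, Dauge and P\'eron \cite{CDP} obtained Sobolev estimates that are uniform in the contrast by alternating between a Neumann problem inside and a Dirichlet problem outside. Lemma~\ref{apriori} is an a priori version of that idea for nested domains. A different general approach to metastable distributions, which takes the asymptotics of transition times and probabilities as its input, can be found in \cite{KI}.

Sections~\ref{secX} and~\ref{secY} recall the two processes that enter the theorem, which is stated in Section~\ref{secmain}. The estimate and the flux identity are proved in Section~\ref{seclem}. They are applied to the resolvent in Section~\ref{secres} and to the semigroup in Section~\ref{secwell}. Section~\ref{secproof} completes the proof. From \cite{FK} we take only the construction of the two processes.

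\section{The process with membranes} \label{secX}

Let $D_1,\dots,D_n$, $n\geq1$, be non-empty open connected proper subsets of $\T$ with pairwise disjoint $C^\infty$ boundaries. Any two of them are assumed to be disjoint or nested. Put $D_0=\T$. We write $l\prec k$, and call $D_l$ a \emph{child} of $D_k$, if $D_l\subsetneq D_k$ and no domain of the collection lies strictly between them. A domain without children has \emph{rank} one. The rank of any other domain is one plus the largest rank of its children. Let
\[
U_k=D_k\setminus\bigcup_{l\prec k}\overline{D}_l,\qquad\text{so that}\qquad \partial U_k=\partial D_k\cup\bigcup_{l\prec k}\partial D_l .
\]
On $\partial D_k$, we denote by $\partial^-u$ and $\partial^+u$ the derivatives of $u$ along the normal pointing out of $D_k$, computed from the inside and from the outside, respectively. Since $\partial D_0=\emptyset$, conditions on $\partial D_0$ are void and integrals over it are zero. Surface measure is denoted by $\nu$ and the supremum norm by $\|\cdot\|$. Constants $c,C>0$ do not depend on $\eps$.

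Given $\eps_1,\dots,\eps_n>0$, consider $\frac12\Delta$ on the functions $u\in C(\T)$ that are $C^2$ on each $\overline{U}_k$, have a continuous Laplacian on $\T$, and satisfy
\begin{equation} \label{trans}
\partial^-u=\eps_k\,\partial^+u\quad\text{on }\partial D_k,\qquad 1\leq k\leq n.
\end{equation}
The closure $A^\eps$ of this operator in $C(\T)$ is the generator of the Feller process $X^{x,\eps}_t$ (see \cite[Section~2]{FK}). We write $T^\eps_tf(x)=\E f(X^{x,\eps}_t)$.

We will use the trace theorem, the Sobolev embedding, the Poincar\'e inequality, and two classical facts about the Laplacian in a fixed open set $G\subset\T$ with smooth boundary.

\medskip
\noindent{\bf (E1)} Let $\partial G$ be the disjoint union of closed sets $\Gamma$ and $\Gamma'$, and let $1<q<\infty$. For $u\in W^{2,q}(G)$, with normal derivative $\partial_{\mathbf n}u$,
\[
\|u\|_{W^{2,q}(G)}\leq C\big(\|\Delta u\|_{L^q(G)}+\|u\|_{L^q(G)}+\|\partial_{\mathbf n}u\|_{W^{1-1/q,q}(\Gamma)}+\|u\|_{W^{2-1/q,q}(\Gamma')}\big).
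\]
This is \cite[Theorem~15.2]{ADN} for the Neumann and Dirichlet problems, combined by a partition of unity.

\medskip
\noindent{\bf (E2)} Let $u\in H^1(G)$ be a weak solution of $\Delta u=g$, where $g\in C^\infty(\overline{G})$. Then $u$ is smooth in $G$ and up to each component of $\partial G$ on which it has smooth Dirichlet data or zero Neumann data (see \cite[Chapter~5]{Tay}).

\section{The process with re-distribution and its harmonic functions} \label{secY}

Fix $k\geq 0$ and split $\{l:l\prec k\}$ into two sets $S$ and $S'$. Let $U=D_k\setminus\bigcup_{l\in S}\overline{D}_l$. Collapsing each $\overline{D}_l$, $l\in S$, to a point turns $\overline{D}_k$ into a compact space $U'$; let $h:\overline{D}_k\to U'$ be the quotient map. Functions on $U'$ are identified with functions on $\overline{D}_k$ that are constant on each $\overline{D}_l$, $l\in S$.

Let $L=\frac12\Delta$ act on those $w\in C(U')$ that are $C^2$ on $\overline{U}$, whose Laplacian extends from $U$ to a continuous function on $U'$, and that satisfy
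\begin{equation} \label{bc}
\partial^-w=0\ \text{ on }\partial D_k,\qquad \int_{\partial D_l}\partial^+w\,d\nu=0,\quad l\in S.
\end{equation}
The closure of $L$ generates a Feller process $Y^y_t$, $y\in U'$, with continuous paths (see \cite[Section~3]{FK}). Informally, it is reflected at $\partial D_k$ and re-distributed along $\partial D_l$, $l\in S$.

\begin{lemma} \label{dynkin}
Suppose that $S'\neq\emptyset$ and $x\in\overline{D}_k\setminus\bigcup_{l\in S'}D_l$. Let $\tau$ be the hitting time of $\bigcup_{l\in S'}\partial D_l$ by $Y^{h(x)}_t$. Then $\E\tau<\infty$. Moreover, if $v\in C(U')$ is smooth on $\overline{U}_k$, is harmonic in $U_k$, and satisfies \eqref{bc}, then
\[
v(x)=\E v(Y^{h(x)}_\tau).
\]
\end{lemma}

\begin{proof}
Choose a smooth function $g$ with $\int_Ug\,dx=0$ that is equal to one outside $\bigcup_{l\in S'}D_l$. Let $H$ be the space of functions in $H^1(D_k)$ that are constant on each $D_l$, $l\in S$. By the Poincar\'e inequality in $D_k$ and the Lax--Milgram lemma, applied in $H$ modulo constants, there is $w\in H$ such that
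\[
\frac12\int_U\nabla w\cdot\nabla\varphi\,dx=-\int_Ug\varphi\,dx,\qquad\varphi\in H.
\]
By (E2), $w$ is smooth on $\overline{U}$. Integration by parts gives $\frac12\Delta w=g$ in $U$ and \eqref{bc}. Thus $w$ is in the domain of $L$, and $Lw(Y^{h(x)}_t)=1$ for $t<\tau$. Dynkin's formula yields $\E(\tau\wedge t)\leq2\|w\|$ for all $t$, so $\E\tau<\infty$.

Now replace $v$ inside each $D_l$, $l\in S'$, by a smooth extension of $v|_{\overline{U}_k}$. The new function is in the domain of $L$, and $Lv(Y^{h(x)}_t)=0$ for $t<\tau$. Dynkin's formula gives the second claim.
\end{proof}

\section{Statement of the main result} \label{secmain}

A \emph{chain} is a sequence $(D_{k_1},\dots,D_{k_r})$ in which $D_{k_1}$ has rank one and $k_1\prec\dots\prec k_r$. Its \emph{order} is the product $\eps_{k_1}\cdots\eps_{k_r}$, with the convention $\eps_0=1$. The order $o_k=o_k(\eps)$ of the domain $D_k$ is the smallest order of a chain that ends in $D_k$.

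\medskip
{\bf Assumption 1.} As $\eps\downarrow0$, all of $\eps_1,\dots,\eps_n$ tend to zero, and the ratio of the orders of any two distinct chains that end in the same domain tends to zero or to infinity.

{\bf Assumption 2.} As $\eps\downarrow0$, we have $t(\eps)\to\infty$, and each of the products $o_kt(\eps)$, $k\geq1$, tends to zero or to infinity. We call $D_k$ \emph{trapping} in the first case and \emph{non-trapping} in the second.
\medskip

By Assumption 1, for small $\eps$ the minimum defining $o_k$ is attained at a single chain, which does not depend on $\eps$. We call its first element the \emph{well} of $D_k$ and denote it by $W_k$. Let $\lambda_k$ be the uniform distribution on $W_k$. If $D_k$ has children, then
\begin{equation} \label{rec}
o_k=\eps_k\min_{l\prec k}o_l ,
\end{equation}
and the child that attains the minimum is called \emph{principal}. Thus $W_k$ is reached from $D_k$ by passing repeatedly to the principal child. It follows from \eqref{rec} that all the children of a non-trapping domain are non-trapping.

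The \emph{characteristic domain} of a point $x$ is the smallest trapping domain whose closure contains $x$, or $D_0$ if there is none. A chain that ends in the characteristic domain is \emph{admissible} if each of its other elements is trapping or principal.

It is convenient to index these chains as follows. Call $D_b$ \emph{terminal} if it is trapping or equal to $D_0$, and has no trapping child. Let $B$ be the set of such indices $b$. If a domain has a trapping child, then its principal child is trapping. Hence an admissible chain, read inward, passes through trapping children until it meets a terminal domain $D_b$, and then through principal children until it reaches $W_b$. So the admissible chains correspond one-to-one to the terminal domains $D_b$ contained in the characteristic domain, and their first elements are the wells $W_b$.

The weights $c_b(x)$, $b\in B$, are defined by induction on the rank of the characteristic domain $D_k$ of $x$. If $D_k$ is terminal, then $c_k(x)=1$ and the other weights are zero. Otherwise, let $S$ and $S'$ index the non-trapping and the trapping children of $D_k$, respectively, and put
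\begin{equation} \label{weights}
c_b(x)=\E\,c_b(Y^{h(x)}_\tau),
\end{equation}
in the notation of Lemma~\ref{dynkin}. The right-hand side is already defined, because the characteristic domain of a point of $\partial D_l$, $l\in S'$, is $D_l$. The weights are non-negative, add up to one, and vanish unless $D_b\subseteq D_k$. This is the inductive procedure of \cite[Section~4]{FK}.

\begin{theorem} \label{main}
Under Assumptions 1 and 2, the distribution of $X^{x,\eps}_{t(\eps)}$ converges weakly, as $\eps\downarrow0$, to $\sum_{b\in B}c_b(x)\lambda_b$. Moreover, for each $f\in C(\T)$,
\[
\lim_{\eps\downarrow0}\,\sup_{x\in\T}\Big|\E f(X^{x,\eps}_{t(\eps)})-\sum_{b\in B}c_b(x)\int f\,d\lambda_b\Big|=0 .
\]
\end{theorem}

\noindent{\bf Remark.} Our definitions differ from those printed in \cite{FK} in two places. In both, we follow the example worked out in \cite[Sections~1 and~10]{FK}, and in both the printed wording would make the theorem false.

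First, the relation $\prec$ and the chains are defined there with the requirement that ranks be consecutive, although the example treats a domain of rank one as a child of a domain of rank four. For the three balls of Section~\ref{intro}, this requirement would exclude $D_3$ from every chain that ends in $D_0$. Yet $D_3$ carries positive limiting mass when $1\ll t(\eps)\ll\eps^{-1}$.

Second, the order of a domain is printed as a supremum over chains. Its reciprocal is described there as the exit time from the domain, and this calls for the minimum. To see that the choice matters, let $1,2\prec3\prec0$ and $4\prec5\prec0$, with $(\eps_1,\dots,\eps_5)=(\eps^3,\eps,\eps,\eps^2,\eps)$. With the supremum, $D_5$ would be principal, and the limit for $t(\eps)\gg\eps^{-4}$ would be uniform on $D_4$ for every $x$. This is impossible, since the invariant measure ($\mu_0$ in Lemma~\ref{flux}) concentrates on $D_1$.

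\section{Two lemmas on the domain of the generator} \label{seclem}

Fix $q=2d$, so that $W^{2,q}(U_k)$ is compactly embedded in $C^1(\overline{U}_k)$. From now on, $\eps$ is assumed to be sufficiently small.

\begin{lemma} \label{apriori}
Every $u$ in the domain of $A^\eps$ belongs to $W^{2,q}(U_k)$ for each $k$, satisfies \eqref{trans} and $A^\eps u=\frac12\Delta u$, and
\[
\max_k\|u\|_{W^{2,q}(U_k)}\leq C\big(\|u\|+\|A^\eps u\|\big).
\]
\end{lemma}

\begin{proof}
First let $u$ be $C^2$ on each $\overline{U}_k$. Put
\[
N_k=\|u\|_{W^{2,q}(U_k)},\quad N=\max_kN_k,\quad M=\|u\|+\|A^\eps u\|,\quad\bar\eps=\max_{k\geq1}\eps_k .
\]
Apply (E1) in $U_k$, with Neumann data on $\partial D_k$ and Dirichlet data on the boundaries of the children. By \eqref{trans} and the trace theorem on the outer side of $\partial D_k$, the norm of the Neumann data is at most $C\bar\eps N$. By the continuity of $u$ and the trace theorem in $U_l$, the norm of the Dirichlet data on $\partial D_l$ is at most $CN_l$. Therefore,
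\[
N_k\leq C\Big(M+\bar\eps N+\sum_{l\prec k}N_l\Big).
\]
Induction on the rank gives $N\leq C'(M+\bar\eps N)$, and so $N\leq2C'M$ once $C'\bar\eps\leq1/2$.

Applied to differences, this bound shows that convergence in the graph norm implies convergence in each $W^{2,q}(U_k)$. Hence all the claims extend to the closure.
\end{proof}

For each $k\geq0$, let $\mu_k$ be the measure on $D_k$ whose density on $U_j$, for $D_j\subseteq D_k$, is the constant
\[
p_j=o_k\prod_{i:\,D_j\subseteq D_i\subseteq D_k}\eps_i^{-1}.
\]

\begin{lemma} \label{flux}
As $\eps\downarrow0$, the measure $\mu_k$ converges in total variation to the Lebesgue measure on $W_k$. For every $u$ in the domain of $A^\eps$,
\begin{equation} \label{fluxid}
\int_{D_k}A^\eps u\,d\mu_k=\frac{o_k}{2}\int_{\partial D_k}\partial^+u\,d\nu .
\end{equation}
\end{lemma}

\begin{proof}
If $D_j$ has rank one, then $p_j$ is $o_k$ divided by the order of the chain from $D_j$ to $D_k$. This ratio is one for $D_j=W_k$ and tends to zero otherwise, by Assumption~1. If $l\prec j$, then $p_j=\eps_lp_l$. So $p_j\to0$ for all the domains of higher rank, which proves the first claim.

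For the second, multiply Green's formula
\[
\int_{U_j}\Delta u\,dx=\int_{\partial D_j}\partial^-u\,d\nu-\sum_{l\prec j}\int_{\partial D_l}\partial^+u\,d\nu
\]
by $p_j$ and sum over $D_j\subseteq D_k$. The two terms on each inner membrane $\partial D_l$, $l\prec j$, cancel, since $p_l\partial^-u=p_j\partial^+u$ by \eqref{trans}. What remains is the integral over $\partial D_k$ of $p_k\partial^-u=o_k\partial^+u$.
\end{proof}

\section{The limiting behavior of the resolvent} \label{secres}

Fix $\delta>0$, put $s=\delta t(\eps)$, and let
\[
R^\eps g=(I-sA^\eps)^{-1}g=\frac1s\int_0^\infty e^{-r/s}\,T^\eps_rg\,dr .
\]

\begin{lemma} \label{resolvent}
Let the functions $g_\eps\in C(\T)$ be uniformly bounded, and suppose that $\int g_\eps\,d\lambda_b\to a_b$ for each $b\in B$. Then $R^\eps g_\eps\to\sum_{b\in B}a_bc_b$ uniformly on $\T$.
\end{lemma}

\begin{proof}
The functions $v_\eps=R^\eps g_\eps$ are uniformly bounded, and $A^\eps v_\eps=(v_\eps-g_\eps)/s$ tends to zero uniformly. By Lemma~\ref{apriori}, each sequence $\eps\downarrow0$ has a subsequence along which $v_\eps$ converges to some $v\in C(\T)$, in $C^1(\overline{U}_k)$ and weakly in $W^{2,q}(U_k)$ for every $k$. It suffices to show that $v=\sum_ba_bc_b$.

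The function $v$ is harmonic in each $U_k$. Passing to the limit in \eqref{trans}, we get $\partial^-v=0$ on each $\partial D_k$. By (E2), $v$ is smooth up to each membrane from the inside. Its values on the membranes are therefore smooth, and (E2) now shows that $v$ is smooth on each $\overline{U}_k$.

For $v_\eps$, the identity \eqref{fluxid} reads
\[
\int_{D_k}(v_\eps-g_\eps)\,d\mu_k=\frac{\delta\,o_kt(\eps)}{2}\int_{\partial D_k}\partial^+v_\eps\,d\nu ,
\]
and both integrals are bounded as $\eps\downarrow0$. If $D_k$ is non-trapping, the factor on the right tends to infinity, so
\begin{equation} \label{zeroflux}
\int_{\partial D_k}\partial^+v\,d\nu=0 .
\end{equation}
If $k=b\in B$, the right-hand side tends to zero, since $D_b$ is trapping or has no boundary. The first claim of Lemma~\ref{flux} then gives
\begin{equation} \label{mean}
\int v\,d\lambda_b=a_b .
\end{equation}

Next we show, by induction on the rank, that $v$ is constant on $\overline{D}_k$ whenever $D_k$ has no trapping child. Each child $D_l$ of such a domain is non-trapping and has no trapping child itself. So $v$ is constant on $\overline{D}_l$ and satisfies \eqref{zeroflux} on $\partial D_l$. Hence
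\[
\int_{U_k}|\nabla v|^2dx=\int_{\partial D_k}v\,\partial^-v\,d\nu-\sum_{l\prec k}\int_{\partial D_l}v\,\partial^+v\,d\nu=0 .
\]
Thus $\nabla v=0$ almost everywhere in the connected set $D_k$, as required.

Finally, let $D_k$ be the characteristic domain of $x$. If it is terminal, then $v$ is constant on $\overline{D}_k$, and $v(x)=a_k$ by \eqref{mean}. If it is not, then $v$ is constant on each non-trapping child and satisfies \eqref{bc}, with $S$ indexing these children. Lemma~\ref{dynkin} gives $v(x)=\E v(Y^{h(x)}_\tau)$, which is the recursion \eqref{weights}. By induction on the rank of $D_k$, we obtain $v(x)=\sum_ba_bc_b(x)$.
\end{proof}

\section{Behavior of the semigroup inside a well} \label{secwell}

Let $\mathcal{F}$ be the set of $f\in C^\infty(\T)$ whose normal derivative vanishes on all the membranes. It is contained in the domain of $A^\eps$ for every $\eps$. It is also dense in $C(\T)$, since a smooth function can be made constant along short normal segments through the membranes by a uniformly small change.

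\begin{lemma} \label{well}
Let $f\in\mathcal{F}$ and $b\in B$. Then $T^\eps_rf(x)\to\int f\,d\lambda_b$ as $\eps\downarrow0$, uniformly in $x\in\overline{W}_b$ and $r\in[t(\eps)/2,\,t(\eps)]$.
\end{lemma}

\begin{proof}
Put $u_r=T^\eps_rf$ and $m_r=\int u_r\,d\lambda_b$. We have $\|u_r\|\leq\|f\|$ and $\|A^\eps u_r\|=\|T^\eps_rA^\eps f\|\leq\frac12\|\Delta f\|$. By Lemma~\ref{apriori}, $u_r$ is bounded in each $C^1(\overline{U}_k)$, uniformly in $r$ and $\eps$.

By \eqref{fluxid}, the derivative of $\int u_r\,d\mu_b$ in $r$ is zero if $b=0$, and is at most $Co_b$ in absolute value otherwise. In the latter case $o_bt(\eps)\to0$. Together with the first claim of Lemma~\ref{flux}, this shows that $m_r\to\int f\,d\lambda_b$ uniformly in $r\leq t(\eps)$.

The well $W_b$ is a domain $D_j$ of rank one. Let $V(r)=\int_{D_j}(u_r-m_r)^2dx$. By Green's formula, \eqref{trans}, and the Poincar\'e inequality,
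\begin{align*}
V'(r)&=\int_{D_j}(u_r-m_r)\Delta u_r\,dx\\
&=-\int_{D_j}|\nabla u_r|^2dx+\eps_j\int_{\partial D_j}(u_r-m_r)\,\partial^+u_r\,d\nu\ \leq\ -cV(r)+C\eps_j .
\end{align*}
Hence $V(r)\leq C(e^{-cr}+\eps_j)$, which tends to zero uniformly in $r\geq t(\eps)/2$. The functions $u_r-m_r$ are bounded in $C^1(\overline{D}_j)$, so their convergence to zero in $L^2(D_j)$ implies uniform convergence.
\end{proof}

\section{Proof of the main result} \label{secproof}

Write $t=t(\eps)$ and $\Pi f=\sum_{b\in B}c_b\int f\,d\lambda_b$. We must show that $\|T^\eps_tf-\Pi f\|\to0$. Both $T^\eps_t$ and $\Pi$ are contractions in the supremum norm, so we may assume that $f\in\mathcal{F}$. Define
\[
g_\eps(x)=\max_{t/2\leq r\leq t}T^\eps_rf(x).
\]
This function is continuous, and $\|g_\eps\|\leq\|f\|$. By Lemma~\ref{well}, $\int g_\eps\,d\lambda_b\to\int f\,d\lambda_b$ for each $b\in B$. By Lemma~\ref{resolvent}, $R^\eps g_\eps\to\Pi f$ uniformly, for each fixed $\delta>0$.

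For $r\leq t/2$, the positivity of the semigroup gives
\[
T^\eps_tf=T^\eps_r\,T^\eps_{t-r}f\leq T^\eps_rg_\eps .
\]
For $r>t/2$, we use the trivial bound $T^\eps_tf\leq T^\eps_rg_\eps+2\|f\|$. Averaging in $r$ with the density $s^{-1}e^{-r/s}$, where $s=\delta t$, we obtain
\[
T^\eps_tf\leq R^\eps g_\eps+2\|f\|\,e^{-1/(2\delta)} .
\]
Letting first $\eps\downarrow0$ and then $\delta\downarrow0$, we conclude that
\[
\limsup_{\eps\downarrow0}\,\sup_{x\in\T}\big(T^\eps_tf(x)-\Pi f(x)\big)\leq0 .
\]
The same inequality for $-f$ completes the proof of Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{ADN} Agmon S., Douglis A., Nirenberg L., {\it Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions.~I}, Comm. Pure Appl. Math. 12 (1959), 623--727.

\bibitem{CDP} Caloz G., Dauge M., P\'eron V., {\it Uniform estimates for transmission problems with high contrast in heat conduction and electromagnetism}, arXiv:0910.1018.

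\bibitem{ET} Evans L. C., Tabrizian P. R., {\it Asymptotics for scaled Kramers--Smoluchowski equations}, SIAM J. Math. Anal. 48 (2016), 2944--2961.

\bibitem{FK} Freidlin M., Koralov L., {\it Diffusion in the presence of cells with semi-permeable membranes}, arXiv:1906.10312.

\bibitem{FKW} Freidlin M., Koralov L., Wentzell A., {\it On the behavior of diffusion processes with traps}, Ann. Probab. 45 (2017), 3202--3222.

\bibitem{KI} Koralov L., Mohammed Imtiyas I., {\it Metastable distributions of semi-Markov processes}, arXiv:2411.04795.

\bibitem{LLS} Landim C., Lee J., Seo I., {\it Metastability and time scales for parabolic equations with drift 2: the general time scale}, arXiv:2402.07695.

\bibitem{LLM} Landim C., Loulakis M., Mourragui M., {\it Metastable Markov chains: from the convergence of the trace to the convergence of the finite-dimensional distributions}, arXiv:1703.09481.

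\bibitem{LMS} Landim C., Marcondes D., Seo I., {\it A resolvent approach to metastability}, arXiv:2102.00998.

\bibitem{Tay} Taylor M. E., {\it Partial Differential Equations I: Basic Theory}, 2nd edition, Springer, 2011.

\end{thebibliography}

\end{document}
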